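\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, array}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Mznb}{\overline{\mathrm{M}}_{0,n}}

\begin{document}

\title[Invariant F-nef divisors without a computer]{$S_{n}$-invariant F-nef divisors without a computer:\\ the case $n \le 12$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moon and Swinarski proved by computer that an integral $S_{n}$-invariant F-nef divisor $D$ on $\Mznb$ is semi-ample over $\spec \ZZ$ if $n \le 19$, and that $2D$ is base-point-free if $n \le 16$. We prove both statements by hand for $n \le 12$, using explicit graphs in place of linear programming. We also treat one face of the invariant F-nef cone for every $n$. This is only part of their theorem: we do not recover it in full for $13 \le n \le 19$.
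\end{abstract}

\maketitle

\section{Introduction}

Nefness of a divisor on a projective variety is a numerical condition. To obtain a contraction from the divisor, one must also produce enough sections of a multiple. We consider this second problem on the moduli space $\Mznb$ of stable rational curves with $n \ge 4$ marked points.

\begin{definition}
The one-dimensional boundary strata of $\Mznb$ are the \emph{F-curves}. A divisor is \emph{F-nef} if its degree on each of them is nonnegative.
\end{definition}

The $S_{n}$-invariant F-conjecture predicted that invariant F-nef divisors are nef. In characteristic zero it was established for $n \le 11$ in \cite{KM13}, for $n \le 13$ in \cite{FG03}, and for $n \le 24$ in \cite{Gib09}. It holds in all characteristics for $n \le 35$ by \cite{Fed20} and for $n \le 44$ by \cite{FM25}. An extension by Fedorchuk to $n \le 80$ is reported in \cite{Ale26}, where Alexeev shows that the conjecture fails for some large $n$.

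Those statements concern nefness. Fedorchuk obtained semi-ampleness over $\spec \ZZ$ for $n = 8, 10$ (\cite[Theorem 8.3.1]{Fed14}), and Moon and Swinarski proved the following.

\begin{theorem}[{\cite[Theorem 1.4]{MS16}}]\label{thm:MS}
Let $D$ be an integral $S_{n}$-invariant F-nef divisor on $\Mznb$ over $\spec \ZZ$. Then $D$ is semi-ample if $n \le 19$, and $2D$ is base-point-free if $n \le 16$.
\end{theorem}

Their proof computes the extremal rays and the Hilbert basis of the invariant F-nef cone. It then solves linear or integer programs for each generator, until all zero-dimensional strata are accounted for.

\subsection{Results}

We prove two statements, neither of which needs a machine.

\begin{theorem}\label{thm:main}
Let $n \le 12$, and let $D$ be an integral $S_{n}$-invariant F-nef divisor on $\Mznb$ over $\spec \ZZ$. Then $2D$ is base-point-free. In particular, $D$ is semi-ample.
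\end{theorem}

Let $F_{p,q,r,s}$ be an F-curve which divides the marked points into parts of sizes $p, q, r, s$.

\begin{theorem}\label{thm:face}
Let $n$ be arbitrary, and let $D$ be an integral $S_{n}$-invariant F-nef divisor on $\Mznb$ over $\spec \ZZ$. If $D \cdot F_{1,1,k-1,n-k-1} = 0$ for $2 \le k < n/3$, then $D$ is base-point-free.
\end{theorem}

\emph{These results fall short of Theorem \ref{thm:MS}.} For a general $D$, we prove neither semi-ampleness for $13 \le n \le 19$ nor base-point-freeness of $2D$ for $13 \le n \le 16$.

\subsection{Idea of the proof}

A regular graph on the marked points expresses $D$ as a combination of boundary divisors. This is the starting point of both \cite{Fed14} and \cite{MS16}. We observe that an upper bound on the degrees is enough, provided that the missing edges can be routed through a central component of the curve. As a result, Fedorchuk's unions of cliques (\cite[Proposition 3.3]{Fed13}) can be used without his divisibility hypothesis. For $n \le 12$ they give all the classes we need apart from five, which we treat directly. A few F-curves then show how to write $2D$ in terms of these classes.

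\subsection{Structure of the paper}

Section \ref{sec:graphs} reduces base-point-freeness to a problem on graphs. Section \ref{sec:constructions} constructs the graphs, and Section \ref{sec:proofs} proves the two theorems. Section \ref{sec:comparison} compares the argument with earlier ones.

\section{Divisors and graphs}\label{sec:graphs}

In this section we fix coordinates on invariant divisors and prove a criterion for base-point-freeness. The base is $\spec \ZZ$ throughout. Put $m = \lfloor n/2 \rfloor$ and $t_{+} = \max(t, 0)$.

Let $B_{S} = B_{S^{c}}$ be the boundary divisor of a subset $S \subset [n]$ with $2 \le |S| \le n-2$. For $2 \le k \le m$, let $B_{k}$ be the sum of the distinct $B_{S}$ with $|S| = k$. Let $\psi = \sum \psi_{i}$ be the sum of the cotangent classes. We use the following standard facts (\cite{Kee92, KM13}; see also \cite[Sections 2 and 3]{Fed14}). The group $\Pic(\Mznb)$ is torsion-free and generated by the $B_{S}$. For $i \ne j$,
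\begin{equation}\label{eqn:keel}
	\psi_{i} + \psi_{j} = \sum_{i \in S,\ j \notin S} B_{S}.
\end{equation}
If $D = -\ell_{1}\psi + \sum_{k=2}^{m} \ell_{k}B_{k}$ and we set $\ell_{n-k} = \ell_{k}$, then
\begin{equation}\label{eqn:F}
	D \cdot F_{p,q,r,s} = \ell_{p+q} + \ell_{p+r} + \ell_{p+s} - \ell_{p} - \ell_{q} - \ell_{r} - \ell_{s}.
\end{equation}

Our graphs have vertex set $[n]$. They may have multiple edges, but no loops. Let $e(S)$ be the number of edges with both ends in $S$. Adding up \eqref{eqn:keel} over the edges of a $d$-regular graph gives $d\psi = \sum (d|S| - 2e(S))B_{S}$, where each boundary divisor occurs once and is indexed by a set with $|S| \le m$. Equivalently,
\begin{equation}\label{eqn:graph}
	\sum e(S)B_{S} = \frac{d}{2}H, \qquad \text{where } H := \sum_{k=2}^{m} kB_{k} - \psi.
\end{equation}

Applied to the complete graph, this writes $H$ in terms of the $B_{k}$ with a nonzero coefficient of $B_{2}$. The $B_{k}$ span the invariant classes over $\QQ$, so every invariant class has the form
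\[
	D = \frac{d}{2}H - \sum_{k=3}^{m} a_{k}B_{k}.
\]
Set $a_{0} = a_{1} = a_{2} = 0$. Then \eqref{eqn:F} applies with $\ell_{k} = dk/2 - a_{k}$ for $k \le m$. Since $\ell_{2} = 2\ell_{1}$,
\[
	h_{k} := D \cdot F_{1,1,k-1,n-k-1} = 2\ell_{k} - \ell_{k-1} - \ell_{k+1} \qquad (2 \le k \le n-2).
\]
We also put $h_{1} = h_{n-1} = 0$. Then $h_{k} = h_{n-k}$, and summing the second differences gives
\begin{equation}\label{eqn:coordinates}
	a_{k} = \sum_{i} (k-i)_{+}h_{i} \quad (k \le m), \qquad d = \sum_{i=1}^{n-1} h_{i}.
\end{equation}
We identify a real invariant class with its vector $(h_{2}, \dots, h_{m-1}; d)$. If $D$ is integral, then all $h_{k}$ are integers. Its vector is then an integer vector, and $nd$ is even by the symmetry of $h$.

Now consider a trivalent tree with leaves $[n]$. Each inner vertex divides the leaves into three \emph{branches}. A \emph{center} is an inner vertex whose branches all have size at most $n/2$. To find one, orient each edge toward a side with at least $n/2$ leaves and take a sink. Given a center, a \emph{tail} is the set of leaves separated from it by an edge. Every tail lies in a branch of the center.

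\begin{definition}\label{def:realizable}
An integer vector $(h_{2}, \dots, h_{m-1}; d)$ is \emph{realizable} if, for every trivalent tree with a chosen center, there is a graph with the following properties.
\begin{enumerate}
\item We have $e(S) \ge a_{|S|}$ whenever $|S| \le m$, with equality if $S$ is a tail.
\item Each vertex $i$ has nonnegative \emph{deficiency} $d - \deg(i)$.
\item No branch of the center carries more than half of the total deficiency.
\end{enumerate}
\end{definition}

Sums of realizable vectors are realizable, because we can superimpose their graphs. The graph without edges realizes $N := (0, \dots, 0; 1)$.

\begin{proposition}\label{prop:criterion}
An integral invariant divisor $D$ whose vector is realizable is base-point-free.
\end{proposition}

\begin{proof}
Take a point of $\Mznb$. Refine its dual tree to a trivalent tree, choose a center, and take a graph as in Definition \ref{def:realizable}. Let $\alpha_{1}, \alpha_{2}, \alpha_{3}$ be the deficiencies of the three branches. Their sum is even because $nd$ is even. By (3), each $(\alpha_{i} + \alpha_{j} - \alpha_{k})/2$ with $\{i,j,k\} = \{1,2,3\}$ is a nonnegative integer. Add this many edges between branches $i$ and $j$. Branch $i$ receives $\alpha_{i}$ new endpoints, so we can place them to make the graph $d$-regular.

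No new edge lies inside a tail, so (1) still holds. By \eqref{eqn:graph} and torsion-freeness, $D$ is linearly equivalent to the effective divisor $\sum (e(S) - a_{|S|})B_{S}$. Every boundary divisor through our point is indexed by a tail, and so has coefficient zero.
\end{proof}

\section{Realizable divisors}\label{sec:constructions}

In this section we construct the graphs. By drawing a tree in the plane, we can number its leaves so that all tails are intervals and the three branches come in any prescribed order.

\subsection{Circulant graphs}

Given a real invariant class, join $i, j \in \ZZ/n$ with weight $h_{|i-j|}$. By \eqref{eqn:coordinates}, this weighted graph is $d$-regular, and $e(S) = a_{|S|}$ for every arc $S$ with at most $m$ elements. Conversely, these two properties determine a rotation-invariant weighted graph.

Following the idea of cyclic effectivity in \cite{Fed14}, call the class \emph{cyclic} if this graph satisfies $e(S) \ge a_{|S|}$ for all $S$ with $|S| \le m$. For $|S| = 2$, this says that the weights are nonnegative.

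\begin{lemma}\label{lem:cyclic}
The cyclic classes form a convex cone containing $N$. A cyclic class for which all $h_{k}$ are integers is realizable.
\end{lemma}

\begin{proof}
The defining inequalities are linear in the class, and $N$ has nonnegative weights and $a_{k} = 0$. For the second assertion, number the leaves so that tails are intervals.
\end{proof}

\begin{lemma}\label{lem:three}
The following classes are cyclic:
\begin{enumerate}
\item $\psi$ for $n = 11, 12$, which has $(h_{2}, \dots, h_{m}) = (3, 2, \dots, 2)$;
\item the class $R$ with $(h_{2}, \dots, h_{5}) = (2,2,1,2)$, for $n = 10, 11$;
\item the class $W$ with $(h_{2}, \dots, h_{5}) = (2,1,2,1)$, for $n = 11$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S \subset \ZZ/n$ have $k \le m$ elements and $\rho$ maximal arcs. We may assume $\rho \ge 2$. Let $e_{i}$ count the pairs in $S$ at circular distance $i$, and put $\epsilon_{i} = e_{i} - (k-i)_{+}$. Then $\sum_{i=1}^{m} \epsilon_{i} = 0$ and $\epsilon_{1} = 1 - \rho$. So in the three cases $e(S) - a_{k} = \sum_{i=2}^{m} h_{i}\epsilon_{i}$ equals
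\[
	2(\rho-1) + \epsilon_{2}, \qquad 2(\rho-1) - \epsilon_{4}, \qquad \rho - 1 + \epsilon_{2} + \epsilon_{4}.
\]

(1) Counting inside the arcs gives $e_{2} \ge k - 2\rho$, so $\epsilon_{2} \ge 2 - 2\rho$.

(2) We have $e_{4} \le k$, hence $\epsilon_{4} \le 4$. This settles $\rho \ge 3$. If $\rho = 2$, neither arc contains a pair at distance $4$, and the shorter arc has one or two points. If it has one, then $e_{4} \le 2$. If it has two, they have no common neighbor at distance $4$, so $e_{4} \le k-2$. In both cases $\epsilon_{4} \le 2$.

(3) Arrange $\ZZ/11$ in the cyclic order $0, 2, 4, \dots$. The set $S$ cuts this cycle into $k$ gaps of total length $11$, and at most three of them have length at least $3$. Therefore $e_{2} + e_{4} \ge k-3$. This suffices unless $k = 5$ and $\rho = 2$, where we need $e_{2} + e_{4} \ge 3$. In that case the longer arc has $l \ge 3$ points and contains $l-2$ pairs at distance $2$. Each of the other $5-l$ points is at distance $2$ or $4$ from a point of this arc, because $\{2,4,7,9\}$ meets any three consecutive nonzero residues.
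\end{proof}

\subsection{Unions of cliques}

Let $\beta = r/j$ be a fraction in lowest terms with $2 \le \beta \le n/2$. Define an integer vector $T_{\beta}$ by
\[
	a_{k} = \sum_{i \ge 1}(jk - ir)_{+} \quad (k \le m), \qquad d = j\left(\lceil n/\beta \rceil - 1\right).
\]
Taking second differences, $h_{k} = \sum_{i \ge 1}(j - |jk - ir|)_{+}$ for $2 \le k < m$.

\begin{proposition}\label{prop:cliques}
The vector $T_{\beta}$ is realizable. If $r$ divides $n$, it is also cyclic.
\end{proposition}

\begin{proof}
Number the leaves so that tails are intervals and the branches $A_{1}, A_{2}, A_{3}$ come in this order, with a smallest one in the middle. Give the vertex $p$ the $j$ \emph{tokens} $(p-1)j+1, \dots, pj$. They are distinct modulo $r$. For $c \in \ZZ/r$, let $K_{c}$ be the set of vertices holding a token congruent to $c$. Our graph is the superposition of the complete graphs on the $K_{c}$.

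Let $|S| = k \le m$ and $n_{c} = |S \cap K_{c}|$, so that $\sum n_{c} = jk$. Then
\[
	e(S) = \sum_{c}\binom{n_{c}}{2} = \sum_{i \ge 1}\sum_{c}(n_{c} - i)_{+} \ge \sum_{i \ge 1}(jk - ir)_{+} = a_{k}.
\]
Equality holds if the $n_{c}$ differ by at most one, as they do for an interval. This proves (1).

Each $K_{c}$ has $\lfloor n/\beta \rfloor$ or $\lceil n/\beta \rceil$ elements. So the deficiency of a vertex is the number of sets $K_{c}$ which contain it and have fewer than $\lceil n/\beta \rceil$ elements. This proves (2).

The reflection $p \mapsto n+1-p$ permutes the $K_{c}$, so it preserves deficiency. It carries each of $A_{1}$ and $A_{3}$ into its own complement, which proves (3) for these two branches. For $A_{2}$, it is enough to show that $s := |A_{2} \cap K_{c}|$ is at most $|K_{c}|/2$ for each $c$. If $s \le 1$, this holds because $|K_{c}| \ge 2$. If $s \ge 2$, then $A_{2}$ holds more than $(s-1)r$ consecutive tokens, and hence so do $A_{1}$ and $A_{3}$. Together these two contain at least $2(s-1) \ge s$ elements of $K_{c}$.

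Finally, if $r$ divides $n$, the graph is $d$-regular and rotation-invariant. It is then the circulant graph of $T_{\beta}$, so $T_{\beta}$ is cyclic.
\end{proof}

\subsection{Two classes with twelve points}

For $n = 12$, put
\[
	X = (0,1,0,1;4), \qquad Y = (1,0,1,1;6).
\]
Their values of $(a_{3}, a_{4}, a_{5}, a_{6})$ are $(0,1,2,4)$ and $(1,2,4,7)$.

\begin{lemma}\label{lem:twelve}
The vectors $2X$ and $2Y$ are realizable.
\end{lemma}

\begin{proof}
The vectors $2T_{3} + T_{4}$ and $2T_{2} + T_{4}$ have the same $d$ and $a_{k}$ as $2X$ and $2Y$, except that $a_{5}$ is larger by one. If no tail has five elements, we use their graphs.

Otherwise, label such a tail $8, \dots, 12$ so that the tails inside it are intervals. The other seven leaves form a binary tree, rooted at the edge which cuts off this tail. Draw it with a smaller subtree on the left at every vertex, and label its leaves $1, \dots, 7$ from left to right. A left subtree has at most three leaves, and has three only if its parent has at least six. So every tail with at least two elements is, up to complement, one of the following:
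\[
	\text{an interval in } [8,12], \quad \{i,i+1\} \subset [1,7], \quad [1,3], \quad [2,4], \quad [i,7] \ \ (2 \le i \le 5).
\]
In a regular graph, complementary sets of size six span equally many edges. It therefore suffices to give $d$-regular graphs for $X$ and $Y$ with $e(S) \ge a_{|S|}$ and with equality on this list. We then double them.

For $X$, take the complete graphs on $\{1,4,6,8,11\}$, $\{3,5,9,12\}$ and $\{2,7,10\}$. Add a second copy of the last triangle, and of the edges $\{3,9\}$ and $\{5,12\}$. The result is $4$-regular. The three cliques alone give $e(S) \ge a_{|S|}$, unless $S$ has two points in each. In that case the second triangle supplies the fourth edge.

For $Y$, take the complete graphs on $\{1,3,5,7,8,10,12\}$ and $\{2,4,6,9,11\}$. Add the pentagon with successive vertices $2, 6, 9, 4, 11$. The result is $6$-regular. The two cliques alone give $e(S) \ge a_{|S|}$, unless $S$ has three points in each. In that case the pentagon supplies a seventh edge.

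The listed sets of sizes $2, 3, 4, 5, 6$ span $0, 0, 1, 2, 4$ edges in the first graph and $0, 1, 2, 4, 7$ edges in the second, as required.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

By Proposition \ref{prop:criterion}, it remains to show that $D$, respectively $2D$, is realizable. F-nefness gives $h_{k} \ge 0$ for all $k$.

\begin{proof}[Proof of Theorem \ref{thm:face}]
For an integer $k \ge 2$ with $n/3 \le k < m$, the vector $T_{k}$ has $h_{k} = 1$, $d = 2$, and no other nonzero entry. Hence $D = \sum h_{k}T_{k} + cN$, the sum running over these $k$. By \eqref{eqn:coordinates}, $c$ is $h_{m}$ or $2h_{m}$, so it is a nonnegative integer.
\end{proof}

This includes Theorem \ref{thm:main} for $n \le 6$. From now on we write $x, y, z, u$ for $h_{2}, h_{3}, h_{4}, h_{5}$. All intersection numbers below come from \eqref{eqn:F} and
\[
	a_{3} = x, \quad a_{4} = 2x+y, \quad a_{5} = 3x+2y+z, \quad a_{6} = 4x+3y+2z+u.
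\]

\begin{proof}[Proof of Theorem \ref{thm:main} for $7 \le n \le 11$]
Section \ref{sec:constructions} provides the following realizable vectors. A star marks those which were shown to be cyclic.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|lll}
n = 7 & T_{2} = (1;3) \\ \hline
n = 8 & T_{2} = (1,0;3)^{*} & T_{8/3} = (1,2;6)^{*} & T_{3} = (0,1;2) \\ \hline
n = 9 & T_{2} = (1,0;4) & T_{9/4} = (3,1;12)^{*} & T_{3} = (0,1;2)^{*} \\ \hline
n = 10 & T_{2} = (1,0,1;4)^{*} & T_{5/2} = (1,1,0;6)^{*} & T_{3} = (0,1,0;3) \\
 & T_{10/3} = (0,2,1;6)^{*} & T_{4} = (0,0,1;2) & R = (2,2,1;12)^{*} \\ \hline
n = 11 & T_{2} = (1,0,1;5) & T_{11/5} = (4,1,3;20)^{*} & T_{9/4} = (3,1,2;16) \\
 & T_{7/3} = (2,1,1;12) & T_{5/2} = (1,1,0;8) & T_{11/4} = (1,3,0;12)^{*} \\
 & T_{3} = (0,1,0;3) & T_{11/3} = (0,1,2;6)^{*} & T_{4} = (0,0,1;2) \\
 & R = (2,2,1;14)^{*} & \psi = (3,2,2;18)^{*} & W = (2,1,2;12)^{*}
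\end{array}
\]

For a vector $P$, let $\overline{P} \in \RR^{m-2}$ be obtained by dropping $d$. Then $\overline{D}$ lies in the positive orthant. For $n = 10, 11$ it also satisfies $y + z - x = D \cdot F_{1,2,2,n-5} \ge 0$. Let $\Sigma$ be the cone defined by these conditions.

Each row of the next table gives an F-curve $F$, together with some simplices whose vertices all have degree zero on $F$. The notation $P \mid Q_{1}, \dots, Q_{t}$ stands for the triangles $\{P, Q_{i}, Q_{i+1}\}$. The last column has one entry per simplex. It is a star if all vertices are starred. Otherwise it is the exponent of the quotient of $\ZZ^{m-2}$ by the projected vertices. This is the absolute value of their determinant, except for $\{T_{3}, T_{11/3}, W\}$, where the quotient is $(\ZZ/2)^{2}$.
{\small
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l|l|l}
n & F & D \cdot F & \text{simplices} & \text{exponents} \\ \hline
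7 & F_{1,2,2,2} & d-3x & T_{2} & 1 \\ \hline
8 & F_{2,2,2,2} & 2d-6x-3y & T_{2}, T_{8/3} & * \\
 & F_{1,1,3,3} & d-2x-2y & T_{8/3}, T_{3} & 1 \\ \hline
9 & F_{1,2,2,4} & \frac{1}{2}d-2x & T_{2}, T_{9/4} & 1 \\
 & F_{2,2,2,3} & \frac{3}{2}d-5x-3y & T_{9/4}, T_{3} & * \\ \hline
10 & F_{1,1,4,4} & d-2x-2y-2z & T_{2}, T_{10/3}, T_{4} & 2 \\
 & F_{1,3,3,3} & d-3x-3y & T_{5/2} \mid T_{3}, T_{10/3}, R & 1, * \\
 & F_{2,2,2,4} & d-4x-2y & T_{2}, T_{5/2}, R & * \\
 & F_{2,2,3,3} & 2d-6x-5y-2z & T_{2}, T_{10/3}, R & * \\ \hline
11 & F_{1,2,4,4} & d-3x-2y-2z & T_{2} \mid T_{11/5}, W, T_{11/3}, T_{4} & 1, 2, 1 \\
 & F_{2,3,3,3} & 2d-6x-6y-3z & T_{3} \mid T_{11/3}, W, \psi, T_{11/4} & 2, 2, 2 \\
 & F_{2,2,2,5} & \frac{1}{2}d-3x-y+z & R \mid \psi, T_{11/5}, T_{9/4}, T_{7/3}, T_{5/2}, T_{11/4}, \psi & *, 1, 1, 1, 2, * \\
 & F_{2,2,3,4} & \frac{3}{2}d-5x-4y-2z & T_{11/5}, \psi, W & *
\end{array}
\]
}

The cones over the projected simplices cover $\Sigma$. This is evident for $n \le 9$. For $n = 10, 11$, a cross-section of $\Sigma$ is a quadrilateral, with corners on the rays of $\overline{T}_{2}, \overline{T}_{5/2}, \overline{T}_{3}, \overline{T}_{4}$. Join the listed $\overline{T}_{\beta}$ in order of increasing $\beta$, and return from $\overline{T}_{4}$ to $\overline{T}_{2}$. This path runs once around the boundary of the quadrilateral. Each of its edges belongs to exactly one of the triangles, and every other edge belongs to exactly two. Thus the sum of the triangles has the same boundary modulo $2$ as the quadrilateral, and so they cover it.

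Choose a simplex $\{P_{i}\}$ with $\overline{D} = \sum c_{i}\overline{P}_{i}$ and $c_{i} \ge 0$. Then
\[
	D = \sum c_{i}P_{i} + cN
\]
for some $c$. The F-curve in the same row satisfies $P_{i} \cdot F = 0$ and $N \cdot F > 0$, so $c \ge 0$. If the simplex is starred, then $D$ is cyclic, and $2D$ is realizable by Lemma \ref{lem:cyclic}. Otherwise the $2c_{i}$ are integers. Comparing last coordinates shows that $2c$ is an integer too, so $2D$ is a sum of realizable vectors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $n = 12$]
Here we replace the coordinate $d$ by $v = h_{6} = d - 2(x+y+z+u)$, and write vectors as $[x,y,z,u,v]$. Then
\[
\begin{array}{lll}
T_{2} = [1,0,1,0,1], & Y = [1,0,1,1,0], & T_{5/2} = [1,1,0,2,0], \\
T_{3} = [0,1,0,0,1], & X = [0,1,0,1,0], & T_{12/5} = [3,2,1,4,0], \\
N = [0,0,0,0,1], & T_{5} = [0,0,0,1,0], & T_{4} = [0,0,1,0,0],
\end{array}
\]
and $\psi = [3,2,2,2,2]$. Put $\delta = x+y-u-v$. For an F-nef class, the curves $F_{1,2,2,7}$ and $F_{2,2,2,6}$ give
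\begin{equation}\label{eqn:small}
	y + z \ge x, \qquad 2z + u \ge 2x,
\end{equation}
and the curves $F_{3,3,3,3}$, $F_{2,2,4,4}$, $F_{1,3,3,5}$, $F_{2,3,3,4}$ give, in this order,
\begin{equation}\label{eqn:large}
	x \ge 3\delta, \qquad y \ge 2\delta, \qquad z \ge \delta, \qquad u \ge 2\delta.
\end{equation}

\emph{Step 1. A nonnegative integer vector which satisfies \eqref{eqn:small} and $\delta \le 0$ is realizable if $u = 0$, or if all its entries are even.}

First take any nonnegative integer vector satisfying \eqref{eqn:small} and $\delta \le 0$. Subtract $(x-z)T_{5/2}$ if $x > z$, and $(z-x)T_{4}$ otherwise. This preserves $\delta$, and by \eqref{eqn:small} it preserves nonnegativity. After renaming the entries, what remains is
\[
	x[1,0,1,0,0] + y[0,1,0,0,0] + uT_{5} + vN, \qquad \text{with } x + y \le u + v.
\]
Pair each of the first $x+y$ summands with a copy of $T_{5}$ or $N$. Each pair adds up to one of $Y, T_{2}, X, T_{3}$. So the vector is a sum of realizable vectors and copies of $X$ and $Y$.

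If $u = 0$, then $X$ and $Y$ do not occur. If all entries are even, decompose half of the vector in this way, double the result, and apply Lemma \ref{lem:twelve}.

\emph{Step 2. The vector $2D = [x,y,z,u,v]$ is realizable.}

Its entries are even, and so is $\delta$. By Step 1 we may assume $\delta > 0$. The integer $t = (2\delta - u/2)_{+}$ satisfies $0 \le t \le \delta$ by \eqref{eqn:large}. It suffices to realize
\[
	P := 2D - (\delta - t)T_{12/5} - t\psi = [x - 3\delta,\ y - 2\delta,\ z - \delta - t,\ u - 4\delta + 2t,\ v - 2t].
\]
Write $P = [x',y',z',u',v']$. Then $x', y' \ge 0$ by \eqref{eqn:large}, and
\[
	x' + y' = u' + v', \qquad 2z' + u' - 2x' = 2z + u - 2x \ge 0.
\]
If $t = 0$, then $u \ge 4\delta$, so all entries of $P$ are nonnegative and even. Moreover $y' + z' - x' = y + z - x \ge 0$. If $t > 0$, then $u' = 0$. The last display now gives $v' \ge 0$ and $z' \ge x' \ge 0$, and hence also $y' + z' \ge x'$. In both cases Step 1 applies to $P$.
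\end{proof}

\section{Comparison to other proofs}\label{sec:comparison}

For regular graphs, Proposition \ref{prop:criterion} is the criterion of \cite[Proposition 3.13]{MS16}, and it is a form of \cite[Lemma 2.3.3]{Fed14}. The coefficients $a_{k}$ also come from \cite{MS16}. We followed Fedorchuk in deriving the criterion from \eqref{eqn:keel}, which avoids the GIT quotient and its desingularization.

The circulant graphs, and the case of Proposition \ref{prop:cliques} in which $r$ divides $n$, are due to Fedorchuk (\cite{Fed13, Fed14}). That case gives multiples of level one conformal block divisors of type A. The base-point-freeness of $\psi$ goes back to Kapranov (\cite{Kap93}). The class $X$ is the divisor of \cite[Example 4.6]{MS16}, where it is found that graphs alone do not generate $|X|$. This explains the factor $2$ in Lemma \ref{lem:twelve}. The class $Y$ is proportional to a divisor shown to be nef in \cite[Section 4]{Fed13}.

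What is added here is the completion of graphs across the center, the resulting general form of Proposition \ref{prop:cliques}, and the explicit verifications and decompositions. For $n \le 12$ these replace the enumeration of trees, the computation of a Hilbert basis, and the integer programs.

Propositions \ref{prop:criterion} and \ref{prop:cliques} hold for all $n$, but larger $n$ call for further graphs. For instance, when $n = 13$, the F-nef class $(0,2,0,3;10)$ is not a nonnegative combination of $N$ and the $T_{\beta}$. We have no uniform construction for such classes. For $n \ge 13$, the only proof of Theorem \ref{thm:MS} that we know remains the computation in \cite{MS16}.

\end{document}
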